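\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Det}{\operatorname{Det}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\head}[1]{\vspace{0.7cm}\noindent{\bf #1 :}\ }
\newcommand{\step}[1]{\medskip\noindent{\em #1.}\ }

\begin{document}

\begin{center}
{\LARGE\bf The Lagrangian measure for systems with second class constraints of any generation}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
The phase space path integral of a bosonic theory with second class constraints of any number of generations is reduced to a Lagrangian path integral whose measure has an explicit leading factor. This factor is the square root of the leading coefficient of the Dieudonn\'e determinant of the linearized field equations. The same coefficient decides whether the Dirac matrix has a local inverse. When it does, which is always the case for a Lorentz invariant theory on a generic background, the measure is local in space as well as in time to all orders in $\hbar$.
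\end{abstract}

Canonical quantization assigns to a system with canonical variables $z=(q,p)$ and second class constraints $\chi_a$ the integral \cite{Fad,Sen}
\[
Z=\int{\cal D}z\,{\cal D}\lambda\,|\Det C|^{1/2}e^{iS_E/\hbar},\qquad
S_E=\int(p\dot q-{\cal H}-\lambda^a\chi_a), \tag{1}
\]
where $C_{ab}=[\chi_a,\chi_b]$. Henneaux and Slavnov \cite{HS} rewrote (1) as $\int{\cal D}q\,\rho\,e^{iS/\hbar}$, with $S$ the original action and $\rho$ local in time. Their method has been combined with first class constraints, for two generations \cite{HT}, and applied to gravity \cite{Grav}. In these works $\rho$ is extracted from the Dirac analysis of the model. Effective Lagrangians are treated in \cite{GK}, and the difficulty of finding $\rho$ for general interactions is discussed in \cite{KM}.

In this note we determine the leading factor of $\rho$ from $S$ alone, and we settle when it is local in space. Let $E_i=\delta S/\delta q^i$, and let $J$ be the operator of the linearized field equations. It is a matrix of non commuting differential operators, and so has a determinant in the sense of Dieudonn\'e. We write the term of that determinant which is highest in the time derivative as
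\[
\det J=\Delta(\vec\xi\,)\,\xi_0^{\,\nu},\qquad \partial_\mu\to\xi_\mu . \tag{2}
\]
Under the regularity assumptions (A1)--(A4) below, which do not refer to chains of constraints, the following holds on generic backgrounds.

\medskip\noindent
{\bf (I)} {\em If $C^{-1}$ is a matrix of differential operators, as it always is in mechanics, then $\Delta$ does not depend on $\vec\xi$ and, to all orders in $\hbar$,}
\[
Z=\int{\cal D}q\,\prod_x|\Delta(x)|^{1/2}\,
\exp\int({\cal M}_0+\hbar{\cal M}_1+\dots)\;e^{iS/\hbar}. \tag{3}
\]
{\em Every term of every ${\cal M}_k$ is local in spacetime, and ${\cal M}_0$ vanishes on shell, so that the ${\cal M}_k$ first matter at two loops. They are absent if $S$ is quadratic in $q$, with arbitrary external fields.}

\medskip\noindent
{\bf (II)} {\em $C^{-1}$ is a matrix of differential operators if and only if $\Delta$ has degree zero in $\vec\xi$.}

\medskip\noindent
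{\bf (III)} {\em If $S$ is manifestly Lorentz invariant, this condition always holds, and $\Delta=P(dt)$, where $P(\xi)$ is the characteristic determinant of $J$.}

\medskip
For a regular Lagrangian, $\Delta$ is the determinant of the velocity Hessian and (3) gives the factor of Lee and Yang \cite{LY}. Factors of this kind are also known for gravity \cite{FV}, and DeWitt has proposed the determinant of the advanced Green function of $J$ as a general leading order measure \cite{DW}. We have not found (I)--(III) for second class systems in the literature. The algebraic statements are proved in full. The equality of (1) and (3) is an identity of formal perturbation theory, as in \cite{HS}, and the rules used for it are listed below.

We describe the obstacles first, then prove the three statements, and end with consequences and examples.

\head{Difficulty}
In \cite{HS} the constraints are arranged in commuting chains $\chi^{(1)},\chi^{(2)},\dots$, and the terms linear in the higher multipliers are removed by the canonical transformation generated by $\sum_k\lambda^{(k+1)}\chi^{(k)}$. This generator depends on time through the multipliers. It therefore changes $\int p\dot q$, at first order, by $\pm\int\sum_k\dot\lambda^{(k+1)}\chi^{(k)}$. The term $k=1$ can be absorbed in the primary multiplier. With three or more generations the other terms remain, and removing them brings time derivatives into the quadratic form of the multipliers. It is then not enough to know that this form is non degenerate. One must show that its inverse contains no integration over time, and then compute its determinant.

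A second obstacle appears in field theory, where locality in time does not imply locality in space. Consider
\[
{\cal L}=\tfrac12\partial_\mu\phi\,\partial^\mu\phi+\tfrac12\sigma\big(\nabla^2-V(\phi)\big)\sigma,\qquad V>0 . \tag{4}
\]
The constraints are $\pi_\sigma=0$ and $(\nabla^2-V)\sigma=0$, and (1) is the path integral of a free scalar. The Lagrangian integral over $\sigma$ produces $\prod_t\Det(V-\nabla^2)^{-1/2}$. The measure has to cancel this factor, and so is not local in space. One needs a criterion that separates (4) from theories with a local measure.

\head{Solution}
The way out can be seen in mechanics with one primary constraint $\varphi$ and one secondary constraint $\psi=[H,\varphi]$. Put $\bar p=\partial L/\partial\dot q$. The time derivative of the identity $\varphi(q,\bar p)=0$ is
\[
\psi(q,\bar p)=-\frac{\partial\varphi}{\partial p_i}\,E_i .
\]
The term $\mu\psi$ in $S_E$ is thus proportional to the equations of motion, and a shift of $q$ removes it. To first order this shift is the transformation of \cite{HS}. A related treatment of the multipliers as auxiliary fields is used for first class constraints in \cite{DGH}. In the general case we keep this property of the constraints and make no use of their generation.

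\step{Assumptions}
There are $n$ bosonic fields and $r$ constraints, in spacetime dimension $d\geq1$. A local function is an analytic function of $x$ and of finitely many derivatives of $q$ and of the external fields, if any. Let $I$ be the ideal generated by the $E_i$ and their derivatives. We stay on one regular branch of the field equations. By this we mean that the local functions modulo $I$ have no zero divisors, and we call $F$ their field of fractions. Finitely many elements of $F$ will be inverted, and a solution is {\em generic} if none of the resulting denominators vanishes on it.

Let $D=F[\partial_0,\dots,\partial_{d-1}]$ be the ring of differential operators, $D_s$ the subring of those without $\partial_0$, and $K$ the skew field of fractions of $D_s$. In mechanics $D_s=K=F$. A star denotes the formal adjoint and a prime denotes linearization, so that $J=E'$. Operators are taken on shell, with coefficients in $F$, unless we say otherwise.

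Write $\chi=(\varphi,\psi)$, where $\varphi$ are the primary constraints and $\psi$ all the others. Let $\lambda=(u,\mu)$ be the multipliers and $S_T=S_E|_{\mu=0}$.

\medskip\noindent
(A1) {\em The Legendre transformation is regular.} The equations of $S_T$ for $(p,u)$ are solved by local functions $\bar p[q],\bar u[q]$, with $S_T[q,\bar p,\bar u]=S[q]$. The Hessian of $S_T$ in $(p,u)$ is invertible over $D$.

\medskip\noindent
(A2) {\em The constraints follow from the field equations by differentiation and linear combination.} That is, $\psi(q,\bar p)=RE$ off shell, with $R$ a matrix of differential operators.

\medskip
Let $X=\chi'$ be the linearization in $z$ at $p=\bar p$, a matrix over $D_s$. Let $\Gamma\delta q=(\delta q,\bar p'\delta q)$. Since $\varphi(q,\bar p)$ vanishes identically, (A2) gives
\[
X\Gamma=\tilde RJ,\qquad \tilde R=\binom0R . \tag{5}
\]
(A3) {\em No constraint is missing.} If $A$ is a row over $D_s$ and $A\Gamma=GJ$ with $G$ over $D$, then $A=BX$ with $B$ over $D_s$.

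\medskip\noindent
(A4) {\em The constraints are independent and second class.} The matrix $C=X\Omega X^*$ is invertible over $K$. Here $\Omega$ is the constant Poisson matrix of the $z$'s.

\medskip
We check below that (A3) holds whenever the Dirac algorithm stops in the usual way with a local $C^{-1}$.

Path integrals are handled with the following rules. Shifting a field by a functional of the other fields has unit Jacobian. Rescaling a field by $f(x)$ has Jacobian $\prod_x|f(x)|$. Functional determinants are multiplicative, and a Gaussian integral gives $|\Det|^{-1/2}$. The rest is expanded by Wick's theorem and by $\log\Det(1+Y)=\Tr\log(1+Y)$. Boundary terms and numerical factors are dropped.

\step{Determinants}
For any skew field $k$, Dieudonn\'e's determinant \cite{Dieu} is a homomorphism from $GL_N(k)$ to $k^*/[k^*,k^*]$. On a block triangular matrix it is the product of the determinants of the diagonal blocks. Hence every homomorphism from $k^*$ to a commutative group extends to matrices, and is computed by Gaussian elimination.

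We apply this to the skew field ${\mathbb K}=K((\partial_0^{-1}))$, which contains $D$. To a series with leading term $b^{-1}c\,\partial_0^N$, where $b,c\in D_s$, we assign $\sigma(b)^{-1}\sigma(c)\,\xi_0^N$, where $\sigma$ is the principal symbol. The extension to matrices is written
\[
\det A=\Delta_A(\vec\xi\,)\,\xi_0^{\,\nu_A},
\]
with $\Delta_A$ a homogeneous rational function. This defines (2); for $d=1$ see \cite{CDK}. If we start instead from the principal symbol in all $d$ derivatives, on the skew field of fractions of $D$, we obtain the characteristic determinant $P(\xi)$ of Sato and Kashiwara \cite{SK}.

Elimination with pivots of highest order in $\partial_0$ gives the following property.

\medskip\noindent
$(*)$ Let $A=A_0+O(\partial_0^{-1})$ with $A_0$ over $K$. If $A$ is invertible, then $\nu_A\leq0$. If $A_0$ is invertible, then so is $A$, and $\det A=\det A_0$.

\medskip
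We need two further facts.

\medskip\noindent
{\bf Lemma 1.} {\em If $A$ is invertible over $D$, then $\det A=\Delta_A\in F$. After adding a unit block, $A$ is a product of elementary matrices over $D$ and of ${\rm diag}(\Delta_A,1,\dots,1)$. Thus $|\Det A|=\prod_x|\Delta_A|$.}

\medskip
An elementary matrix has ones on the diagonal and a single non zero entry off it. Quillen's theorem (\cite{Qui}, \S6, Theorem 7) implies that if an increasingly filtered ring has a field $F$ in degree zero and a polynomial ring in finitely many variables over $F$ as its graded ring, then its group $K_1$ is $K_1(F)=F^*$. The ring $D$, filtered by order, is of this kind. By the definition of $K_1$, this is the stated factorization with some $f\in F^*$ on the diagonal. Taking $\det$ gives $f=\Delta_A$. Elementary matrices are shifts, and the last assertion follows. $\Box$

\medskip\noindent
{\bf Lemma 2.} {\em Let $A$ be a matrix over $D$, invertible over $\mathbb K$, with $\Delta_A$ of degree zero. Then all the coefficients of the series $A^{-1}$ are matrices over $D_s$.}

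\medskip
We may assume $d>1$. Represent the Dieudonn\'e determinant of $A$ by a series with leading coefficient $b^{-1}c$. By hypothesis $b$ and $c$ have the same order. After a linear change of the spatial coordinates, $\sigma(b)\sigma(c)$ vanishes on none of the $dx^j$. Then $b$ and $c$ have the same degree in each $\partial_j$.

Fix $j$. The degree in $\partial_j$ of the leading coefficient is a homomorphism $\delta_j:{\mathbb K}^*\to{\mathbb Z}$, and we have just arranged that $\delta_j(A)=0$. Let $K_j\subset K$ be the skew field generated by $F$ and the other spatial derivatives, and let $R_j=K_j[\partial_j]$. This ring has a Euclidean algorithm and is stable under time differentiation of the coefficients.

We now row reduce. Multiply $A$ by a power of $\partial_0$ so that $A=A_0+O(\partial_0^{-1})$. Bring $A_0$ to echelon form by row operations over $R_j$. If its last row is zero, multiply that row of $A$ by $\partial_0$ and start again. All these steps preserve $\delta_j(A)$ and are invertible over $R_j((\partial_0^{-1}))$. Each round raises $\nu_A$ by one, so by $(*)$ the process stops.

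At the end $A_0$ is triangular, with non zero diagonal entries in $R_j$ whose degrees add up to $\delta_j(A)=0$. These entries therefore lie in $K_j$, and $A_0$ is invertible over $R_j$. The geometric series then shows that the coefficients of $A^{-1}$ are over $R_j$. The same is true for the original matrix, and for every $j$.

Finally, expand $K$ in $F((\partial_1^{-1}))\cdots((\partial_{d-1}^{-1}))$. An element of $R_j$ contains only finitely many powers of $\partial_j$, all non negative. Hence $\bigcap_jR_j=D_s$. $\Box$

\step{The change of variables}
Put $y=(p-\bar p[q],u-\bar u[q])$ and $w=(y,\mu)$. Passing to $(q,w)$ is a shift. By (A1) and (A2),
\[
S_E=S[q]-\int\mu\,RE+O(w^2).
\]
At fixed $w$ we now set
\[
q=\tilde q+R^*[\tilde q]\,\mu . \tag{6}
\]
The first order variation of $S$ cancels the linear term, and off shell
\[
S_E=S[\tilde q]+\tfrac12\int w\,Q[\tilde q]\,w+O(w^3), \tag{7}
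\]
with $Q$ a matrix of differential operators. The time derivatives of the multipliers mentioned above are contained in $R^*\mu$.

Let $W$ be the linearization of $(\tilde q,w)\mapsto(z,\lambda)$ at $w=0$. It is a product of two block triangular matrices over $D$ with unit diagonal, and so is $W^*$. On shell $S_E$ is stationary at $w=0$, so its Hessian $J_E$ obeys
\[
W^*J_EW=J\oplus Q . \tag{8}
\]
In the original variables,
\[
J_E=\begin{pmatrix}\Omega^{-1}\partial_0-h&-X^*\\-X&0\end{pmatrix}, \tag{9}
\]
where $h$, the Hessian of ${\cal H}+\lambda\chi$ in $z$, is over $D_s$. The upper left block has inverse $\Omega\partial_0^{-1}+O(\partial_0^{-2})$. Its Schur complement is therefore $-C\partial_0^{-1}+O(\partial_0^{-2})$. By (A4) and $(*)$, $J_E$ is invertible over $\mathbb K$, and
\[
\det J_E=\pm\Delta_C\,\xi_0^{\,2n-r}, \tag{10}
\]
\[
(J_E^{-1})_{zz}=(\Omega-\Omega X^*C^{-1}X\Omega)\,\partial_0^{-1}+O(\partial_0^{-2}). \tag{11}
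\]
Equation (11) is the Bjorken--Johnson--Low limit \cite{BJL}, whose coefficient is the Dirac bracket. Equation (10) says that the determinant in (1) is the leading coefficient of $\det J_E$. With (8), it shows that $J$ and $Q$ are invertible over $\mathbb K$ and that
\[
\Delta_C=\pm\Delta\,\Delta_Q . \tag{12}
\]

\noindent
{\bf Lemma 3.} {\em $Q$ is invertible over $K[\partial_0]$. If $C$ is invertible over $D_s$, then $Q$ is invertible over $D$.}

\medskip
Let $\cal R$ be $K$ in the first case and $D_s$ in the second. Call a linear expression in $(\delta z,\delta\lambda)$ a {\em consequence} if it is a combination of the rows of $J_E$ with coefficients in ${\cal R}[\partial_0]$. Differentiating $X\delta z$ and using the first row of (9), we find the consequence
\[
(\dot X+X\Omega h)\,\delta z+C\,\delta\lambda .
\]
Thus $\delta\lambda-\Lambda\delta z$ is a consequence, where $\Lambda=-C^{-1}(\dot X+X\Omega h)$ is over $\cal R$. Let $\Lambda_\mu$ be the rows of $\Lambda$ belonging to $\mu$.

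Restrict this relation to $\delta w=0$. There $\delta\mu=0$ and $\delta z=\Gamma\delta\tilde q$, and by (8) the rows of $J_E$ become combinations of those of $J$. Hence $\Lambda_\mu\Gamma=GJ$ with $G$ over ${\cal R}[\partial_0]$. Clearing denominators on the left if ${\cal R}=K$, we get from (A3) that $\Lambda_\mu=BX$ with $B$ over $\cal R$. So $\delta\mu$ is itself a consequence.

The rows of $J_E$ belonging to $(p,u)$ have the form $N\delta y+(\dots)\delta\mu$, where $N$ is the invertible Hessian of (A1). So $\delta y$ is a consequence too. By (8) this means that $\delta w=G_1J\delta\tilde q+G_2Q\delta w$ identically, with $G_1,G_2$ over ${\cal R}[\partial_0]$. Therefore $G_2Q=1$. $\Box$

\medskip
By the Euclidean algorithm, an invertible matrix over $K[\partial_0]$ has $\nu=0$. The exponent in (2) is thus $\nu=2n-r$, the dimension of the reduced phase space per point. For algebraic counts of this kind with constant coefficients, see \cite{LP}.

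We can also verify now that (A3) holds in the usual situation. Suppose that $C^{-1}$ is local and that some local $u=U(z)$ preserves all the constraints. The equations of $S_E$ then imply $C(\lambda-(U,0))=0$, so $\delta\mu$, and with it $\delta y$, is a consequence over $D$. If $A\Gamma=GJ$, it follows from (8) that $A\delta z$ is a consequence. Substituting $\delta\lambda=\Lambda\delta z$ gives
\[
A=G_1(\partial_0-T)+BX,\qquad T=\Omega h+\Omega X^*\Lambda,
\]
with $G_1$ and $B$ over $D$. Since $\partial_0X=X(\partial_0-T)$, we may take $B$ over $D_s$. As $A$ contains no $\partial_0$, we must then have $G_1=0$. This is (A3).

\step{Proof of (I)}
By Lemmas 3 and 1, $\Delta_C$ and $\Delta_Q$ lie in $F$. By (12), so does $\Delta$. From (1), (6) and (7) we have $Z=\int{\cal D}\tilde q\,\rho\,e^{iS[\tilde q]/\hbar}$ with
\[
\rho=\int{\cal D}w\,|\Det C|^{1/2}\Det(1+Y_0)\,
\exp\frac i\hbar\Big(\tfrac12\int wQw+O(w^3)\Big). \tag{13}
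\]
Here $Y_0=\delta(R^*\mu)/\delta\tilde q$ is a differential operator linear in $\mu$.

In (13), $C$ and $Q$ are needed off shell. Take their on shell factorizations from Lemma 1, and choose an off shell representative of every coefficient of every factor. The resulting products $\hat C$ and $\hat Q$ have differential inverses off shell, and their functional determinants are $\prod_x\Delta_C$ and $\prod_x\Delta_Q$. We have
\[
C\oplus1=\hat C(1+Y_1),\qquad Q\oplus1=\hat Q(1+Y_2).
\]
The coefficients of the differential operator $Y_2$ lie in $I$. Those of $Y_1$ lie in the ideal generated by $I$ and by $w$ and its derivatives. The integral (13) therefore contains the factor
\[
\prod_x|\Delta_C|^{1/2}\,|\Delta_Q|^{-1/2}=\prod_x|\Delta|^{1/2}. \tag{14}
\]

The logarithm of the remaining factor is a sum of connected diagrams. Their vertices come from the terms $O(w^3)$ and from the three series $\Tr\log(1+Y_i)$. The propagator of $w$ is $i\hbar$ times the upper left block of $\sum_k(-Y_2)^k\hat Q^{-1}$. In the loop expansion about a solution, $w$ and $E$ are of order $\hbar^{1/2}$. Every vertex and every insertion of $Y_2$ has positive order, so finitely many diagrams contribute at each order.

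Each line of a diagram, including the lines inside the traces, is a differential operator acting on $\delta^d(x-x')$. A connected diagram is thus the integral over a single point of a local function, multiplied by loop integrals of monomials in the momenta. These integrals are products of $\delta^d(0)$ and its derivatives. There are no tree diagrams, because (7) has no term linear in $w$. The diagrams with $k+1$ loops define $\hbar^k\int{\cal M}_k$. Those with one loop add up to
\[
\int{\cal M}_0=\tfrac12\Tr\log(1+Y_1)\big|_{w=0}-\tfrac12\Tr\log(1+Y_2),
\]
which vanishes on shell. A different off shell representative of $\Delta$ only changes ${\cal M}_0$ by terms in $I$. This proves (3).

If $S$ is quadratic and the constraints are taken linear, then $R$, $C$ and $Q$ depend only on the external fields. Lemma 1 can be applied over the field of functions of those. All the $Y_i$ and all the vertices then vanish, and (14) is the whole measure. $\Box$

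\step{Proof of (II)}
One direction is contained in (I). Conversely, let $\Delta$ have degree zero. By (8),
\[
J_E^{-1}=W(J^{-1}\oplus Q^{-1})W^* .
\]
By Lemma 3, $Q^{-1}$ contributes no negative powers of $\partial_0$. By Lemma 2, the contribution of $J^{-1}$ has coefficients over $D_s$. Comparing with (11), we see that the Dirac bracket is local. Equivalently, $BX$ is over $D_s$, where
\[
B=\Omega X^*C^{-1},\qquad XB=1 .
\]
Now (5) gives $(BX)\Gamma J^{-1}=B\tilde R$. The left side has coefficients over $D_s$ and the right side is a polynomial in $\partial_0$, so $B\tilde R$ is over $D$. We may therefore apply (A3) to $(BX)\Gamma=(B\tilde R)J$. It gives $BX=B_1X$ with $B_1$ over $D_s$. Multiplying on the right by $B$, we get $B=B_1$. Finally
\[
B^*\Omega^{-1}B=(XB)^*C^{-1}=C^{-1},
\]
so $C^{-1}$ is over $D_s$. $\Box$

\step{Proof of (III)}
Manifest invariance means that all fields, external ones included, carry finite dimensional representations of the Lorentz group, and that $S$ and the chosen branch are invariant. Transformations near the identity are enough. A Lorentz transformation $g$ then acts on $D$ as an automorphism, and $g(J)$ differs from $J$ by constant invertible matrices on the left and on the right.

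Represent the Dieudonn\'e determinant of $J$ by $a^{-1}b$, with $a,b\in D$. It is then also represented, up to a numerical factor, by $g(a)^{-1}g(b)$. The value of $\sigma(g(a))$ on $dt$ is the transform of the value of $\sigma(a)$ on a boosted covector, and likewise for $b$. The boosted covectors fill an open part of the unit hyperboloid. The non zero homogeneous polynomial $\sigma(a)\sigma(b)$ cannot vanish on all of them.

We can therefore choose $g$ so that neither $\sigma(g(a))$ nor $\sigma(g(b))$ vanishes on $dt$. In an operator with this property, the coefficient of the highest power of $\partial_0$ is just the value of the principal symbol on $dt$. Computing both $\Delta$ and $P$ from this representative gives $\Delta=P(dt)\in F$, and (II) applies. $\Box$

\head{Comments}
The constraints enter the proof of (3) but not its leading factor. To find $\Delta$, one row reduces $J$ until the leading coefficients of its rows are independent, and applies $(*)$. The non commutativity matters here. For $L=\frac12(\dot x+t\dot y)^2+\frac12cy^2$, row reduction gives $|\Delta|=|c|$, whereas the ordinary determinant of the full symbols has leading coefficient $-(c+1)$. For the model (4) one finds $\Delta=\pm\vec\xi^{\,2}$, in agreement with (II).

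The terms of $\log\rho$ in (3) are loop integrals of polynomials, and vanish in dimensional regularization. By (III), the prescription $\rho=1$ of \cite{HS} thus applies to every Lorentz invariant theory satisfying (A1)--(A4), and a determinant like that of (4) cannot occur in such a theory on a generic background. In other regularizations the ${\cal M}_k$ have to be computed from (13).

The non covariance of the measure, observed on examples in \cite{HS}, also has a general form. For slices with unit normal $n$, the leading factor is $\prod_x|P(n)|^{1/2}$. It is independent of $n$ if and only if $P$ is a power of $\xi^\mu\xi_\mu$ times a function of the fields. Any deformation of the characteristic cone, such as those of Velo and Zwanziger \cite{VZ}, therefore makes it frame dependent.

As a first example, take the constrained model of \cite{HS}, with signature $(+---)$:
\[
{\cal L}=g\,\partial_\mu\phi\,A^\mu A^2+\tfrac12\phi^2+\tfrac12\partial_\mu A_\nu\,\partial^\mu A^\nu .
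\]
With $b_\nu=g(\delta^0_\nu A^2+2A^0A_\nu)$, the highest time derivatives in $J$ are
\[
\begin{pmatrix}1&-b^T\partial_0\\ b\,\partial_0&-\eta\,\partial_0^2\end{pmatrix}.
\]
Hence
\[
|\Delta|=|1-b^2|=\big|1-g^2\big((A^2)^2+8A_0^2A^2\big)\big| . \tag{15}
\]
The Dirac analysis agrees, since the bracket of the primary constraint with the secondary one is $\pm(1-b^2)$. Equation (23) of \cite{HS} lacks the $1$, and is the result obtained when the term $\frac12\phi^2$ is left out of $\cal L$.

Our second example has four generations. It is the Fierz--Pauli field in four dimensions with a variable mass $m(x)$, whose equations are
\[
E_{\mu\nu}=G_{\mu\nu}(h)-k_{\mu\nu},\qquad k_{\mu\nu}=m^2(h_{\mu\nu}-\eta_{\mu\nu}h).
\]
Here $G_{\mu\nu}=-\Box h_{\mu\nu}+\dots$ is proportional to the linearized Einstein tensor. It is conserved, and its trace is $-2\partial^\mu\partial^\nu(m^{-2}k_{\mu\nu})$. Take as rows $E_{0\nu}$, $E^\mu_\mu$ and the traceless part of $E_{ij}$. Replacing $E_{0\nu}$ by $\partial^\mu E_{\mu\nu}=-\partial^\mu k_{\mu\nu}$ multiplies $\det J$ by $\xi_0^4$. Elementary operations then reduce $E^\mu_\mu$ to
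\[
-(\eta^{\mu\nu}+2\,\partial^\mu\partial^\nu m^{-2})\,k_{\mu\nu}.
\]
The other rows begin with $\partial_0k_{0\nu}$ and with $m^{-2}\partial_0^2$ acting on the five traceless $k_{ij}$, so the leading matrix is triangular. Passing from $k$ back to $h$ gives a factor $m^{20}$. We find $\nu=10$ and, since the action is quadratic, the exact measure
\[
\rho=\prod_x\big|m^{10}\,(3-2\nabla^2m^{-2})\big|^{1/2}. \tag{16}
\]
On the Hamiltonian side (see \cite{Hin} for constant $m$) there are three chains of length two, with bracket proportional to $m^2$, and one chain of length four. The bracket that closes the long chain is the quadratic form
\[
\int\Big(\pi_{ij}\pi_{ij}-\tfrac12\pi_{ii}^2+2m^{-2}(\partial_j\pi_{ij})^2\Big),\qquad
\pi_{ij}=(\delta_{ij}\nabla^2-\partial_i\partial_j-m^2\delta_{ij})f .
\]
After integration by parts it equals $\int m^4(\nabla^2m^{-2}-\frac32)f^2$. All derivatives of $f$ cancel, as (III) requires, and the same factor appears as in (16).

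Two remarks on the scope of the result remain. First, $S$ is tied to the canonical formalism only through (A1)--(A3). Lagrangians with higher time derivatives are therefore covered, by letting $p$ stand for all the Ostrogradsky variables other than $q$, and $2n$ for the total number of canonical variables. Second, we have not treated fermions, first class constraints or non generic backgrounds. Nor do we address the operator ordering hidden in (1), or give a closed form for the corrections ${\cal M}_k$ in an interacting theory.

\end{document}
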